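\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\GM}{\textsc{Graph Motif}}
\newcommand{\bigo}{\mathcal{O}}
\newcommand{\bigos}{\mathcal{O}^*}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\problem}[3]{\medskip\noindent\textbf{Name:} #1\\
\textbf{Input:} #2\\ \textbf{Solution:} #3\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Finding Vertex-Colored Subtrees below $2^k$\\ with a Quantum Computer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $\GM$ problem asks for a connected subgraph on $k$ vertices with prescribed colors. Like many parameterized search problems, it can be solved by detecting a multilinear monomial in an arithmetic circuit. The best running time for detecting such a monomial of degree $k$ has been $\bigos(2^k)$ since 2009. We give a quantum algorithm that runs in $\bigos(1.93^k)$ time on every monotone circuit, whatever its number of variables. It also finds the minimum weight of such a monomial, with a polynomial dependence on the bit length of the weights. The same bound follows for edge-weighted colorful motifs, for edge-weighted multiset motifs with few repeated colors, and for the weighted versions of \textsc{$k$-Tree} and \textsc{Directed $k$-Path}. Whether a classical algorithm can improve the base 2 for multilinear detection remains open.
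\end{abstract}

\section{Introduction}

Functional modules of a biological network are often known through the roles of their members, while the way in which these members interact is unknown. Lacroix et al.~\cite{LFS} modeled the search for such a module by the $\GM$ problem. The network is a graph, the role of a vertex is its color, and one looks for $k$ vertices that induce a connected subgraph and carry a given multiset $M$ of colors. The problem is $\mathsf{NP}$-hard, but fixed-parameter tractable in $k$~\cite{LFS,FFHV}.

Guillemot and Sikora~\cite{GS} reduced $\GM$ and several variants to \textsc{Multilinear Detection}, which can be solved in randomized $\bigos(2^k)$ time by the method of Koutis and Williams~\cite{Kou08,Wil09,KW}. Here and below, $\bigos$ omits polynomial factors. They obtained $\bigos(2^k)$ time for \emph{colorful} motifs and $\bigos(4^k)$ time for \emph{multiset} motifs. They asked for a smaller base, for a better than pseudopolynomial dependence on edge weights, and for approximate counting.

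Work on all three questions has led to the base 2. Multiset motifs were solved in $\bigos(2.54^k)$ time by Koutis~\cite{Kou12}, and then in $\bigos(2^k)$ time by Bj\"orklund et al.~\cite{BKK}. With arbitrary weights, multilinear detection takes $\bigos(3.841^k)$ time on monotone circuits~\cite{FLPS17}, and Nederlof~\cite{Ned} reached $\bigos(2^{k+o(k)})$ on skewed circuits. Paths can be counted approximately in $\bigos(2^k)$ time~\cite{Koa,PSZX}. The base 2 is hard to improve: doing so for $\GM$, even with a colorful motif or with two colors, would improve it for \textsc{Set Cover} with sets of arbitrary size~\cite{BKK}. The recent refutations of the Set Cover Conjecture~\cite{KKN,CMZ} concern small sets and leave this case open. Moreover, multilinear detection on monotone circuits has a $2^{o(k)}$ time algorithm if and only if $\mathsf{FPT}=\mathsf{W[1]}$~\cite{KK}.

Quantum algorithms do beat the base 2 when the solution must cover a ground set that is known in advance. Ambainis et al.~\cite{Amb} precompute a table for the small subsets of the ground set and search over its partitions. They obtain $\bigos(1.728^n)$ time for \textsc{Set Cover}, and Miyamoto et al.~\cite{MIKL} obtain $\bigos(1.812^k)$ time for \textsc{Steiner Tree} with $k$ terminals. In multilinear detection, however, the $k$ variables of the solution are hidden among many others. Reducing to $k$ variables by color-coding~\cite{AYZ} costs a factor $e^{k/2}$ even with quantum search, which gives about $2.85^k$. Applying quantum search to divide-and-color~\cite{CKL} gives the base 2 once more. We know of no earlier algorithm, classical or quantum, with a smaller base for this problem.

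We give such an algorithm in Section~\ref{sec:mld} (Theorem~\ref{th:main}). It runs in $\bigos(1.93^k)$ quantum time and handles weights written in binary. In Section~\ref{sec:subtrees} we apply it to colorful motifs, to multiset motifs with few repeated colors, and to uncolored trees and directed paths. Two limits should be stated at once. We do not obtain a classical algorithm with base less than 2. We also do not improve on~\cite{BKK} for motifs in which the number of repeated colors is a large fraction of $k$.

The algorithm uses the dynamic representative sets of Nederlof~\cite{Ned}, built with biased separating families as in~\cite{FLPS16}. If this dynamic program is stopped after about a third of the solution, its table has exponentially fewer than $2^k$ entries. The table does not list partial solutions, so it cannot be matched against a second table, as is done in~\cite{Amb}. It can only report the best way to extend an explicitly given set. We therefore split the solution into three unequal parts. Two of them are found explicitly, one after the other, inside random subsets of the variables. The third is left implicit in a single table, which is shared by all branches of the quantum search. This asymmetric combination is the new ingredient.

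\section{Definitions}

This section fixes the circuit model and the quantum model, and ends with the statement of Theorem~\ref{th:main}. Logarithms are in base 2, and $H(p_1,\dots,p_s)=-\sum_i p_i\log p_i$.

\subsection{Arithmetic circuits}

A \emph{weighted circuit} $\C$ over a set of variables is a directed acyclic graph with a root. Each internal node has two children and is labeled by $+$ or $\times$. Each leaf is labeled by a variable or by the constant 1, and has a weight in $\nat$. We write $|\C|$ for the bit length of the circuit, weights included. When we describe circuits we use longer sums and products freely. Empty sums, and products that contain one, are deleted.

The \emph{monomial-subtrees} of a node $g$ are defined recursively.
\begin{itemize}
\item If $g$ is a leaf, its only monomial-subtree is $g$ itself.
\item If $g$ is labeled by $+$, they consist of $g$ and a monomial-subtree of one child.
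\item If $g$ is labeled by $\times$, they consist of $g$ and a monomial-subtree of each child, taken as disjoint copies.
\end{itemize}
The \emph{weight} of a monomial-subtree is the sum of the weights of its leaves; it has $\bigo(|\C|)$ bits. A monomial-subtree is \emph{distinctly-labeled} if no variable labels two of its leaves.

\subsection{Quantum algorithms}

We use the quantum circuit model with random access to memory. With \emph{read-only} access, a classically computed array can be read at a superposition of addresses. This is the model of~\cite{Amb}. With \emph{read-write} access, the array can also be modified in superposition, as in~\cite{Amb07}. We assume read-write access unless stated otherwise.

Let $v\in\nat\cup\{\infty\}$. A \emph{$\pi$-estimator} of $v$ is an algorithm whose output is always at least $v$, and equals $v$ with probability at least $\pi$. The only quantum tool that we need is the following standard form of minimum finding~\cite{DH,BHMT}.

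\begin{lemma}\label{lem:amp}
Suppose that $v$ has a $\pi$-estimator that runs in time $T$ and has outputs of at most $\beta$ bits, where $\pi$ is known. Then, for every integer $s\ge 1$, it has a $(1-2^{-s})$-estimator that runs in time $T\pi^{-1/2}(\beta+s)^{\bigo(1)}$.
\end{lemma}

\begin{proof}
Defer all measurements and coin flips, so that the estimator is unitary. Fix an integer threshold $\theta$. If $\theta\ge v$, the output is at most $\theta$ with probability at least $\pi$. Amplitude amplification~\cite{BHMT} then finds such an output with constant probability, using $\bigo(\pi^{-1/2})$ calls to the estimator and to its inverse. If $\theta<v$, no such output exists. We perform a binary search on $\theta$ and repeat each test $\bigo(s+\log\beta)$ times. We return the least output seen, or $\infty$ if there is none.
\end{proof}

\subsection{Multilinear Detection}

We study the following weighted form of the problem. When all weights are zero, it asks if the polynomial computed by $\C$ has a multilinear monomial of degree $k$.

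\problem{\textsc{Weighted Multilinear Detection} (\textsc{WMLD})}
{A weighted circuit $\C$, an integer $k\ge1$.}
{The least weight of a distinctly-labeled monomial-subtree of the root with exactly $k$ variables, or $\infty$ if there is none.}

\begin{theorem}\label{th:main}
\textsc{WMLD} is solvable by a bounded-error quantum algorithm in $1.929^k|\C|^{\bigo(1)}$ time. With read-only access to memory, it is solvable in $1.95^k|\C|^{\bigo(1)}$ time.
\end{theorem}

\section{Finding multilinear monomials}\label{sec:mld}

This section proves Theorem~\ref{th:main}. We reduce \textsc{WMLD} to a packing problem with a constant number of families, and solve that problem with base 2. We then build the table, and show that it turns an algorithm for the packing problem into a faster one.

\subsection{Reduction to a packing problem}

\problem{\textsc{Weighted Packing}}
{A set $U$, integers $k_1,\dots,k_s\geq 0$, and for each $i$ a family $\F_i$ of $k_i$-subsets of $U$, each with a weight in $\nat$.}
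{The least total weight $\opt$ of a \emph{packing}, that is, of pairwise disjoint sets $S_1\in\F_1,\dots,S_s\in\F_s$. If there is no packing, then $\opt=\infty$.}

The \emph{order} of an instance is $k=k_1+\dots+k_s$. For positive integers $t\ge2$, $r$ and $\ell$, the instance is \emph{$(t,r,\ell)$-bounded} if
\[
s\le t,\qquad |U|\le r\ell,\qquad k_i\le\ell\ \text{ and }\ |\F_i|\le 2^\ell\ \text{ for every } i.
\]
Deleting sets or whole families preserves this property. We treat $t$ and $r$ as constants. For such instances, $\bigos$ hides a polynomial in $\ell$ and in the bit length of the weights, and this polynomial may depend on $t$ and $r$. The constants hidden by $\bigo$ in exponents do not depend on $t$ or $r$.

We call a real number $\tau$ \emph{achievable} if, for all $t$ and $r$, the value $\opt$ of a $(t,r,\ell)$-bounded instance of order $k$ has a $\frac12$-estimator running in time
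\[
\bigos\big(2^{\tau k+\bigo(\ell\log t)}\big).
\]
Within a bound of the same form, we can also find an optimal packing with probability at least $\frac12$. For each family in turn, try each set as its only member, and keep a set that gives the least value. This takes at most $t2^\ell$ calls to the estimator, whose error is reduced by repetition. We check the result, so the output is always either a packing or a report of failure.

Cutting a monomial-subtree into a few pieces is a known device; see~\cite{BGKMS}, and especially~\cite[Section~2.1]{KK}. We give the weighted version that we need.

\begin{proposition}\label{prop:reduction}
If $\tau$ is achievable, then for every $\varepsilon>0$, \textsc{WMLD} is solvable with bounded error in $2^{(\tau+\varepsilon)k}|\C|^{\bigo_\varepsilon(1)}$ time.
\end{proposition}

\begin{proof}
Fix a rational $0<\delta\le\frac14$, and set
\[
h=\lceil\delta k\rceil,\quad t=\lfloor 1/\delta\rfloor+1,\quad r=\lceil 1/\delta^2\rceil,\quad \ell=\lceil 2h\log(e/\delta^2)\rceil .
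\]
Let $U$ be a set of size $u=\lceil k/\delta\rceil$. Then $u\le r\ell$, and $U$ has at most $(eu/2h)^{2h}\le2^\ell$ subsets of size at most $2h$. Choose a uniformly random map $\phi$ from the variables to $U$.

A \emph{skeleton} is a rooted tree on nodes $1,\dots,s$, with $s\le t$, together with a circuit node $g_i$ and an integer $0\le k_i<2h$ for each $i$. We require that 1 is the root of the tree, that $g_1$ is the root of $\C$, and that $\sum_i k_i=k$. There are $(k|\C|)^{\bigo(t)}$ skeletons. For each one we build an instance of \textsc{Weighted Packing}.

Fix a node $i$ of the skeleton, and let $J_i$ be its set of children. We consider monomial-subtrees in which a copy of $g_j$, for $j\in J_i$, may be left unexpanded and marked as \emph{hole $j$}. A hole has weight zero. Let $g$ be a circuit node, let $S\subseteq U$ have size at most $k_i$, and let $J\subseteq J_i$. Define $D_i(g,S,J)$ as the least weight of such a subtree of $g$ that has exactly one hole for each $j\in J$, has no other hole, and whose variable leaves are mapped bijectively onto $S$ by $\phi$. This value is the minimum of those terms below that apply, and is $\infty$ if none does:
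\begin{itemize}
\item $0$, if $S=\emptyset$, $J=\{j\}$ and $g=g_j$;
\item the weight of $g$, if $g$ is a leaf labeled 1 and $S=J=\emptyset$;
\item the weight of $g$, if $g$ is a leaf labeled $x$, $S=\{\phi(x)\}$ and $J=\emptyset$;
\item $D_i(g',S,J)$ and $D_i(g'',S,J)$, if $g=g'+g''$;
\item $D_i(g',S',J')+D_i(g'',S\setminus S',J\setminus J')$ for all $S'\subseteq S$ and $J'\subseteq J$, if $g=g'\times g''$.
\end{itemize}
All these values are computed in $2^{\bigo(\ell+t)}|\C|^{\bigo(1)}$ time. Let $\F_i$ consist of the $k_i$-sets $S$ for which $D_i(g_i,S,J_i)$ is finite, with this value as weight. The instance is $(t,r,\ell)$-bounded and has order $k$.

Given a packing, we take a subtree realizing each chosen set and insert subtree $j$ into hole $j$. This gives a monomial-subtree of the root with the same total weight. Its $k$ variable leaves have distinct images under $\phi$, so it is distinctly-labeled. Hence no instance has a value below the answer to \textsc{WMLD}.

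Conversely, take an optimal monomial-subtree. The map $\phi$ is injective on its variables with probability
\[
\prod_{i<k}(1-i/u)\ge e^{-k^2/u}\ge e^{-\delta k}.
\]
Suppose that this happens. While the tree has at least $2h$ variable leaves, choose a deepest node with at least $h$ of them in its subtree. This subtree has fewer than $2h$ variable leaves, because every node has at most two children. Cut it off and leave a hole. Counting what remains at the end, we obtain at most $k/h+1$ pieces, and hence at most $t$. They define a skeleton, and their images under $\phi$ form a packing whose weight is at most that of the tree.

We try $\bigo(e^{\delta k})$ independent maps $\phi$, run the estimator for every skeleton, and return the least value. Since $\ell\log t=\bigo(\delta\log^2(1/\delta))k+\bigo_\delta(1)$, a small enough $\delta$ gives the stated time.
\end{proof}

\subsection{An algorithm with base 2}

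Our starting point is divide-and-color~\cite{CKL}, with Lemma~\ref{lem:amp} in place of independent repetitions.

\begin{proposition}\label{prop:start}
The value $\tau=1$ is achievable, without random access to memory.
\end{proposition}

\begin{proof}
Suppose first that $k\le4\ell$. Assign to each element of $U$ a uniformly random index in $\{1,\dots,s\}$. From each $\F_i$, take a lightest set all of whose elements have index $i$. The total weight, read as $\infty$ if some set is missing, is a $t^{-4\ell}$-estimator of $\opt$. We apply Lemma~\ref{lem:amp} to it.

If $k>4\ell$, divide the families into two groups, each of order at most $(k+\ell)/2$. This is possible because every $k_i$ is at most $\ell$. Color each element of $U$ red or blue, uniformly and independently. Keep only the red sets in the first group and only the blue sets in the second. Solve the two instances recursively, and add the results. A fixed optimal packing survives with probability $2^{-k}$, so this is a $2^{-k-2}$-estimator. We again apply Lemma~\ref{lem:amp}.

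At depth $d$ of the recursion the order is at most $k/2^d+\ell$. Since $k\le t\ell$, the depth is at most $\lceil\log t\rceil$. The factors $2^{k'/2}$ paid at instances of order $k'$ therefore multiply to at most $2^{k+\bigo(\ell\log t)}$. All other factors are polynomial or $2^{\bigo(\ell\log t)}$. The families are only ever scanned in full, so no random access is needed.
\end{proof}

\subsection{A table for one part of the solution}

Partition $U$ into \emph{blocks} $U_1,\dots,U_r$ of size at most $\ell$. The \emph{profile} of a set $S$ is the vector $(|S\cap U_j|)_{j\le r}$. An instance is \emph{uniform} if, within each family, all sets have the same prescribed profile.

Consider a uniform instance and a group $Z$ of its families. Let $(a_j)$ be the sum of the profiles of the families in $Z$, and let $(b_j)$ be the sum for the other families. We may assume that $a_j+b_j\le|U_j|$ for all $j$, since otherwise there is no packing. Put $a=\sum_j a_j$ and $b=\sum_j b_j$. For $B\subseteq U$, let $\opt_Z(B)$ be the least weight of a packing of the families in $Z$ that is disjoint from $B$.

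The next statement is a biased version of Nederlof's data structure~\cite{Ned}. The two invariants in its proof are due to him. We include the proof, since we need a smaller table and much faster queries than he states.

\begin{proposition}\label{prop:table}
Fix a rational $0<p\le\frac12$. A classical randomized algorithm, running in time
\[
\bigos\big(p^{-a}(1-p)^{-b}\,2^{\bigo(\ell)}\big),
\]
either reports failure or builds a table. It fails with probability at most $\frac12$. Given the table and any set $B$ with profile $(b_j)$, the value $\opt_Z(B)$ has a $\frac12$-estimator that runs in $\bigos(p^{-a/2}2^{\bigo(\ell)})$ time and only reads the table.
\end{proposition}

\begin{proof}
\emph{Separating families.} For each $j$, sample a list $\G_j$ of
\[
N_j=\lceil4\ell\, p^{-a_j}(1-p)^{-b_j}\rceil\le5\ell\,p^{-a_j}(1-p)^{-b_j}=2^{\bigo(\ell)}
\]
subsets of $U_j$. Each subset contains each element independently with probability $p$. We require two properties.
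\begin{enumerate}
\item[(P1)] If $A,B\subseteq U_j$ are disjoint, $|A|\le a_j$ and $|A|+|B|\le a_j+b_j$, then some member of $\G_j$ contains $A$ and is disjoint from $B$.
\item[(P2)] Every $B\subseteq U_j$ of size $b_j$ is disjoint from at most $30\ell\,p^{-a_j}$ members of $\G_j$.
\end{enumerate}
Since $p\le1-p$, one random set works for a given pair in (P1) with probability at least $p^{a_j}(1-p)^{b_j}$. Thus (P1) fails with probability at most $3^\ell e^{-4\ell}$. In (P2), the expected count is at most $5\ell\,p^{-a_j}$. By the Chernoff bound, (P2) fails with probability at most $2^\ell2^{-30\ell}$. The sum of these probabilities is below $\frac1{10}$. We check both properties in $2^{\bigo(\ell)}$ time, and make up to $r$ attempts per block. All blocks succeed with probability at least $\frac12$.

Let $\G=\G_1\times\dots\times\G_r$, so that $|\G|\le(5\ell)^rp^{-a}(1-p)^{-b}$. We also view a tuple $G=(G_1,\dots,G_r)\in\G$ as the union of its components.

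\medskip\noindent\emph{Invariants.} Let $f:2^U\to\nat\cup\{\infty\}$ be finite only on sets of some profile $(c_j)$, where $c_j\le a_j$. Write
\[
\val_f(B)=\min\{f(A):A\cap B=\emptyset\}.
\]
We say that $T:\G\to\nat\cup\{\infty\}$ \emph{represents} $f$ if the following hold for all $G\in\G$:
\begin{enumerate}
\item[(I1)] $T(G)\le f(A)$ for every $A\subseteq G$;
\item[(I2)] $T(G)\ge\val_f(B)$ for every $B$ that is disjoint from $G$ and satisfies $|B\cap U_j|\le a_j+b_j-c_j$ for all $j$.
\end{enumerate}
The zero table represents the function that is $0$ on $\emptyset$ and infinite elsewhere. Representation is preserved by adding the same constant to $f$ and $T$. It is also preserved by taking the pointwise minimum of functions with the same profile, and of their tables.

\medskip\noindent\emph{Inserting a set.} Let $S\subseteq U_j$ satisfy $c_j+|S|\le a_j$. Define $f'(A\cup S)=f(A)$ for $A\cap S=\emptyset$, and let $f'$ be infinite on sets that do not contain $S$. Write $G[K]$ for the tuple $G$ with its $j$-th component replaced by $K$. Set $T'(G)=\infty$ if $S\not\subseteq G_j$. Otherwise, set
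\[
T'(G)=\max_{\substack{B'\subseteq U_j\setminus G_j\\ |B'|\le a_j+b_j-c_j-|S|}}\ \ \min_{\substack{K\in\G_j\\ K\cap(B'\cup S)=\emptyset}}T(G[K]).
\]
We claim that $T'$ represents $f'$. Both invariants are clear when $S\not\subseteq G_j$, so assume $S\subseteq G_j$.

For (I1), suppose that $A\cup S\subseteq G$, where $A\cap S=\emptyset$ and $f(A)$ is finite. Take any $B'$ in the maximum. The sets $A\cap U_j$ and $B'\cup S$ are disjoint and meet the size conditions of (P1). Hence some $K\in\G_j$ contains the first and is disjoint from the second. Then $A\subseteq G[K]$, and so $T(G[K])\le f(A)$. This holds for every $B'$, which gives $T'(G)\le f(A)$.

For (I2), let $B$ be disjoint from $G$ and meet the size conditions for $f'$. Then $B\cap S=\emptyset$, so $\val_{f'}(B)=\val_f(B\cup S)$. The set $B'=B\cap U_j$ occurs in the maximum. For every $K$ in the corresponding minimum, $G[K]$ is disjoint from $B\cup S$, and $B\cup S$ meets the size conditions for $f$. Hence $T(G[K])\ge\val_f(B\cup S)$ for all these $K$, and $T'(G)\ge\val_{f'}(B)$. This proves the claim.

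\medskip\noindent\emph{Building the table.} We process the families of $Z$ one at a time. We maintain a representation of the function that maps $A$ to the least weight of a packing of the processed families with union $A$. To process $\F_i$, we do the following for each $S\in\F_i$: start from the current table, insert $S\cap U_1,\dots,S\cap U_r$ in succession, and add the weight of $S$. We then take the pointwise minimum over all $S$. There are at most $tr2^\ell$ insertions in total, and each takes $\bigos(|\G|2^{\bigo(\ell)})$ time. At the end, $T$ represents a function $f$ with profile $(a_j)$ and $\val_f=\opt_Z$.

\medskip\noindent\emph{Queries.} Given $B$, list the members of each $\G_j$ that are disjoint from $B$. Choose one uniformly from each list, and output $T(G)$ for the resulting tuple $G$. By (I2), the output is at least $\opt_Z(B)$. If this value is finite and attained at $A$, then (P1) provides an eligible tuple containing $A$, and (I1) gives equality for that tuple. By (P2), there are at most $(30\ell)^rp^{-a}$ eligible tuples. Lemma~\ref{lem:amp} now gives the query time.
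\end{proof}

Note that $T(G)$ may be finite although no packing lies inside $G$. This is why the algorithm below keeps only one part of the solution implicit.

\subsection{Improving the base}

\begin{proposition}\label{prop:improve}
Let $\alpha,\beta,\gamma$ be positive rationals with sum 1, and let $0<p\le\frac12$ be rational. If $\tau$ is achievable, then so is the maximum of
\begin{align*}
E_0&=\gamma\log\tfrac1p+(1-\gamma)\log\tfrac1{1-p}, &
E_1&=\tfrac12H(\alpha,1-\alpha)+\tau\alpha,\\
E_2&=\tfrac12H(\alpha,\beta,\gamma)+\tau\beta, &
E_3&=\tfrac12H(\alpha,\beta,\gamma)+\tfrac12\gamma\log\tfrac1p .
\end{align*}
If the algorithm for $\tau$ uses no random access, then the new algorithm needs only read-only access.
\end{proposition}

\begin{proof}
Try all of the at most $(\ell+1)^{tr}$ ways to prescribe a profile for each family, and delete the sets with other profiles. The value $\opt$ is the minimum over these choices. It therefore suffices to treat a uniform instance.

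Divide the families into groups $X,Y,Z$ whose orders $x,y,z$ are within $\ell$ of $\alpha k,\beta k,\gamma k$, respectively. To do so, cut the list of families where the cumulative order first reaches $\alpha k$ and $(\alpha+\beta)k$. Build the table of Proposition~\ref{prop:table} for $Z$, and return $\infty$ if this fails. This takes $\bigos(2^{E_0k+\bigo(\ell)})$ time. The table is built once, before the searches described next. In these searches, a trial that finds no packing outputs $\infty$.

\medskip\noindent\emph{Completing a packing of $X$.} Let $A$ be the union of a packing of $X$. Let $c(A)$ be the least weight of a packing of $Y\cup Z$ that is disjoint from $A$. Put $\rho=\beta/(\beta+\gamma)$, and consider the following trial.
\begin{enumerate}
\item Choose $R'\subseteq U$ by including each element independently with probability $\rho$.
\item Using the algorithm for $\tau$, look for an optimal packing of $Y$ inside $R'\setminus A$. Let $A'$ be its union and $w'$ its weight.
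\item Query the table for $\opt_Z(A\cup A')$, and output $w'$ plus the result.
\end{enumerate}
The query is legal, because uniformity ensures that $A\cup A'$ has profile $(b_j)$. The output is always at least $c(A)$.

Suppose that $c(A)$ is finite. Fix a packing attaining it, and let $Y^*$ and $Z^*$ be the unions of its two parts. With probability $\rho^y(1-\rho)^z$, the set $R'$ contains $Y^*$ and is disjoint from $Z^*$. Assume this, and assume that Steps 2 and 3 succeed. Then $Y^*$ is available in Step 2, so $w'$ is at most the weight of the first part. Both $A$ and $A'$ are disjoint from $Z^*$, so the result of the query is at most the weight of the second part. The output is then $c(A)$.

The trial is thus a $\frac14\rho^y(1-\rho)^z$-estimator of $c(A)$. By Lemma~\ref{lem:amp}, $c(A)$ has a $\frac12$-estimator with running time
\[
T_c=\bigos\Big(2^{\frac12(1-\alpha)H(\rho,1-\rho)k}\,\big(2^{\tau\beta k}+p^{-\gamma k/2}\big)\,2^{\bigo(\ell\log t)}\Big).
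\]

\noindent\emph{Finding the packing of $X$.} Now consider a second trial.
\begin{enumerate}
\item Choose $R\subseteq U$ by including each element independently with probability $\alpha$.
\item Using the algorithm for $\tau$, look for an optimal packing of $X$ inside $R$. Let $A$ be its union and $w$ its weight.
\item Output $w$ plus the estimate of $c(A)$.
\end{enumerate}
The output is always at least $\opt$. If $\opt$ is finite, fix an optimal packing, whose three parts have unions $X^*,Y^*,Z^*$. With probability $\alpha^x(1-\alpha)^{y+z}$, the set $R$ contains $X^*$ and is disjoint from $Y^*\cup Z^*$. Assume this, and assume that Steps 2 and 3 succeed. Then $w$ is at most the weight of the first part. Since $A\subseteq R$ is disjoint from $Y^*\cup Z^*$, the value $c(A)$ is at most the weight of the other two parts. The output is then $\opt$.

By Lemma~\ref{lem:amp}, we obtain a $\frac12$-estimator of $\opt$ with running time
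\[
\bigos\Big(2^{\frac12H(\alpha,1-\alpha)k}\,\big(2^{\tau\alpha k}+T_c\big)\,2^{\bigo(\ell\log t)}\Big).
\]
We have $H(\alpha,1-\alpha)+(1-\alpha)H(\rho,1-\rho)=H(\alpha,\beta,\gamma)$. The three exponential terms are therefore $2^{E_1k}$, $2^{E_2k}$ and $2^{E_3k}$. A constant number of independent repetitions compensates for a possible failure in building the table.

Finally, the table is built classically and is only read during the searches. Apart from the calls to the algorithm for $\tau$, all remaining computations use $\bigos(2^{\bigo(\ell)})$ memory, which can be scanned. This proves the last statement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Take $(\alpha,\beta,\gamma,p)=(0.473,\,0.204,\,0.323,\,0.436)$. Then
\begin{gather*}
H(\alpha,1-\alpha)<0.998,\qquad H(\alpha,\beta,\gamma)<1.5054,\\
\gamma\log\tfrac1p<0.38683,\qquad(1-\gamma)\log\tfrac1{1-p}<0.55937 .
\end{gather*}
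By Proposition~\ref{prop:improve}, if $\tau$ is achievable then so is
\[
\max\{\,0.9462,\ \ 0.499+0.473\,\tau,\ \ 0.7527+0.204\,\tau\,\}.
\]
We start from $\tau=1$, given by Proposition~\ref{prop:start}. Six applications show that
\[
0.972,\quad0.9588,\quad0.9526,\quad0.9496,\quad0.9482,\quad0.9475
\]
are achievable. Since $2^{0.9475}<1.9286$, Proposition~\ref{prop:reduction} gives the first statement. Read-write access is used here because the tables of the inner calls are built in superposition.

For the second statement, apply Proposition~\ref{prop:improve} only once, with $\tau=1$ and $(\alpha,\beta,\gamma,p)=(0.46,\,0.2,\,0.34,\,0.445)$. This gives
\[
E_0<0.9578,\qquad E_1<0.9577,\qquad E_2<0.9545,\qquad E_3<0.9531,
\]
and $2^{0.9578}<1.943$. The reduction of Proposition~\ref{prop:reduction} is classical, so read-only access suffices.
\end{proof}

\section{Finding vertex-colored subtrees}\label{sec:subtrees}

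We now apply Theorem~\ref{th:main} to graphs. Weights are written in binary, and $\bigos$ hides a polynomial in the input length. We compute the optimal weight. An optimal subtree can then be recovered by deleting edges one at a time, as long as the optimum does not change. In the circuits below, $e_{uv}$ is a leaf labeled 1 whose weight is that of the edge $uv$. All other leaves have weight zero.

\subsection{The colorful case}

In this version the set of colors may be much larger than $k$.

\problem{\textsc{Weighted Colorful Graph Motif} (\textsc{WCGM})}
{A graph $G=(V,E)$, a coloring $\chi:V\to C$, weights $w:E\to\nat$, an integer $k$.}
{The least weight of a subtree of $G$ with $k$ vertices of distinct colors.}

\begin{proposition}\label{prop:wcgm}
\textsc{WCGM} is solvable by a quantum algorithm in $\bigos(1.93^k)$ time.
\end{proposition}

\begin{proof}
We attach weights to the circuit of Guillemot and Sikora~\cite{GS}. Define
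\[
P_{1,u}=x_{\chi(u)},\qquad P_{i,u}=\sum_{i'=1}^{i-1}\sum_{v\in N_G(u)}e_{uv}\,P_{i',u}\,P_{i-i',v}\quad\text{for }1<i\le k,
\]
and let the root be $\sum_uP_{k,u}$. By induction on $i$, a monomial-subtree of $P_{i,u}$ describes a homomorphism from a rooted tree with $i$ nodes to $G$ that sends the root to $u$. Every such homomorphism arises in this way: split its tree at an edge incident to the root.

The weight of the monomial-subtree is the total weight of the images of the edges, and its variables record the colors of the images of the nodes. It is distinctly-labeled exactly when these colors are distinct. In that case the homomorphism is injective, and its image is a colorful subtree of the same weight. We conclude by Theorem~\ref{th:main}.
\end{proof}

\subsection{The multiset case}

A color is \emph{repeated} if it occurs at least twice in the motif.

\problem{\textsc{Weighted Multiset Graph Motif} (\textsc{WMGM})}
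{A graph $G=(V,E)$, a coloring $\chi:V\to C$, weights $w:E\to\nat$, a multiset $M$ over $C$, an integer $k$.}
{The least weight of a subtree of $G$ with $k$ vertices whose multiset of colors is contained in $M$.}

\begin{proposition}\label{prop:wmgm}
There is a constant $\eta>0$ such that \textsc{WMGM} is solvable by a quantum algorithm in $\bigos(1.93^k)$ time whenever $M$ has at most $\eta k$ repeated colors.
\end{proposition}

\begin{proof}
Delete the vertices whose color does not occur in $M$, and let $q$ be the number of repeated colors. Give a vertex $u$ the variable $\xi_u=x_{\chi(u)}$ if its color is not repeated, and a private variable $\xi_u=y_u$ otherwise.

Let $\mathcal D$ be the set of vectors $d\in\nat^q$, indexed by the repeated colors, whose sum is at most $k$ and whose entries do not exceed the multiplicities in $M$. Then $|\mathcal D|\le\binom{k+q}{q}$. Let $d_u$ be the unit vector of $\chi(u)$ if this color is repeated, and the zero vector otherwise. For $d\in\mathcal D$, let $P_{1,d,u}$ be $\xi_u$ if $d=d_u$, and the empty sum otherwise. For $1<i\le k$, define
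\[
P_{i,d,u}=\sum_{i'=1}^{i-1}\ \sum_{d'\le d}\ \sum_{v\in N_G(u)}e_{uv}\,P_{i',d',u}\,P_{i-i',d-d',v}.
\]
The root is the sum of all the nodes $P_{k,d,u}$.

As in Proposition~\ref{prop:wcgm}, monomial-subtrees describe homomorphisms from trees. The vector $d$ now counts the occurrences of each repeated color. A monomial-subtree is distinctly-labeled exactly when the homomorphism is injective and uses each non-repeated color at most once. Hence the answer to \textsc{WMLD} is the answer to \textsc{WMGM}. By Theorem~\ref{th:main}, the running time is $\bigos\big(1.929^k\binom{k+q}{q}^{\bigo(1)}\big)$, with an absolute constant in the exponent. This is $\bigos(1.93^k)$ for $q\le\eta k$ and a small enough $\eta$.
\end{proof}

Proposition~\ref{prop:wmgm} covers motifs with two colors. When $|M|=k$, it also covers every motif in which each repeated color occurs at least $1/\eta$ times.

\subsection{Uncolored versions}

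If the shape of the subtree is prescribed and colors are dropped, we obtain the following problem. It contains the undirected \textsc{$k$-Tree} problem and \textsc{Weighted Directed $k$-Path}.

\problem{\textsc{Weighted $k$-Tree}}
{A digraph $G$ with arc weights in $\nat$, an oriented tree $T$ with $k$ nodes.}
{The least weight of a subgraph of $G$ isomorphic to $T$.}

\begin{proposition}
\textsc{Weighted $k$-Tree} is solvable by a quantum algorithm in $\bigos(1.93^k)$ time.
\end{proposition}

\begin{proof}
We use the homomorphism circuit of~\cite{KW}. Root $T$ at a node $a_0$. For a node $a$ of $T$ and a vertex $u$ of $G$, define
\[
Q_{a,u}=x_u\prod_{b\text{ child of }a}\ \sum_v e_{uv}\,Q_{b,v}.
\]
Here $v$ ranges over the vertices joined to $u$ by an arc oriented like the arc between $a$ and $b$, and $e_{uv}$ carries the weight of that arc. The monomial-subtrees of $\sum_uQ_{a_0,u}$ are the homomorphisms from $T$ to $G$, with their weights. The distinctly-labeled ones are the injective homomorphisms, so Theorem~\ref{th:main} applies.
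\end{proof}

\section{Conclusion}

We have shown that the base 2 is not a barrier for multilinear detection on a quantum computer, even with weights and with an unbounded number of variables. The algorithm is of theoretical interest only. It uses exponential memory, and the degree of its polynomial factor, which comes from Proposition~\ref{prop:reduction}, is large.

The main question is still whether \textsc{Multilinear Detection} or $\GM$ has a classical $\bigos((2-\varepsilon)^k)$ time algorithm. We did not settle it. Three further questions concern the quantum setting. Can Proposition~\ref{prop:wmgm} be extended to all multisets, for instance to those in which every color occurs twice? Can the base be lowered to the value $1.728$ known for \textsc{Set Cover}? Finally, can multilinear monomials be counted approximately with a base less than 2? Our table stores minima, and does not seem to support counting.

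\end{document}
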